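\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Extension operators on dual balls]{Extension operators on dual balls and continuous functions on the Hilbert ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B26, 46E15; Secondary 54C20, 03E05}
\keywords{$C(K)$, extension operator, Eberlein compact space}

\begin{abstract}
Avil\'es and Marciszewski proved that there is no extension operator between two concentric balls of a nonseparable Hilbert space with the weak topology. We prove this for the dual balls of every Banach space having a nonseparable closed subspace without copies of $\ell_1(\omega_1)$. We also show that, for a Hilbert space $H$ of density at least $\beth_{\omega_1}$, the space $C(B_H)$ is not isomorphic to any $C(L)$ with $L$ zerodimensional. Finally, we study the optimal norms of extension operators between spaces of finite subsets of $\aleph_k$.
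\end{abstract}

\maketitle

\section{Introduction}

In this paper compact spaces are Hausdorff, Banach spaces are real, and $C(K)$ carries the supremum norm. Let $L$ be a closed subset of a compact space $K$. Every function in $C(L)$ has continuous extensions to $K$, and one may ask for a choice of them that is linear and bounded.

\begin{defn}
An extension operator is a bounded linear map $T:C(L)\to C(K)$ such that $Tf|_L=f$ for all $f$. We write $\eta(L,K)$ for the infimum of the norms of such maps.
\end{defn}

By the Borsuk--Dugundji theorem, $\eta(L,K)=1$ if $L$ is metrizable. Consider now the unit ball $B_H$ of a nonseparable Hilbert space with the weak topology, and let $0<\lambda<\mu$. Corson and Lindenstrauss \cite{CL} proved that $\lambda B_H$ is not a retract of $\mu B_H$. The main theorem of Avil\'es and Marciszewski \cite{AM} says that there is not even an extension operator $C(\lambda B_H)\to C(\mu B_H)$. Their proof depends on the coordinates of $H$. Our main result applies to an arbitrary Banach space.

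\begin{thm}\label{main}
Let $E$ be a Banach space, and equip $B_{E^*}$ with the weak$^*$ topology. Suppose that there is an extension operator $C(\lambda B_{E^*})\to C(\mu B_{E^*})$ for some $0<\lambda<\mu$. Then every bounded nonseparable subset of $E$ contains a family equivalent to the unit vector basis of $\ell_1(\omega_1)$.
\end{thm}

\begin{cor}
Let $0<\lambda<\mu$, and let $E$ contain no isomorphic copy of $\ell_1(\omega_1)$. Then an extension operator $C(\lambda B_{E^*})\to C(\mu B_{E^*})$ exists if and only if $E$ is separable.
\end{cor}

This covers all reflexive, weakly compactly generated and Asplund spaces, under any equivalent norm. Theorem~\ref{main} also excludes extension operators whenever $E$ contains a nonseparable space of one of these kinds. The exception for $\ell_1(\omega_1)$ is needed, since its dual ball is a cube, and so a retract of its multiples.

The work in \cite{AM} was motivated by the question of when $C(K)$ is isomorphic to $C(L)$ for some zerodimensional compact $L$. This is so for metrizable $K$, by Milutin's theorem. Counterexamples were found by Koszmider \cite{Ko}, Plebanek \cite{Pl1}, and Avil\'es and Koszmider \cite{AKo}, and Plebanek \cite{Pl2} obtained a Corson compact one under a set-theoretic assumption. The question is left open in \cite{AM} for Eberlein compact spaces (see \cite{AA} for partial results), and is posed there explicitly for $B_H$. We give a counterexample in ZFC.

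\begin{thm}\label{milutin}
Let $H$ be a Hilbert space of density at least $\beth_{\omega_1}$, and equip $B_H$ with the weak topology. Then $C(B_H)$ is not isomorphic to $C(L)$ for any zerodimensional compact space $L$.
\end{thm}

This settles the question for the class of Eberlein compact spaces. Our proof does not reach smaller Hilbert spaces, so the following remains open.

\begin{prob}
Does Theorem~\ref{milutin} hold for every nonseparable Hilbert space?
\end{prob}

The other subject of \cite{AM} is the compact space $\sigma_m(2^X)$ of subsets of $X$ with at most $m$ elements, viewed inside $\{0,1\}^X$. For $m<n$, the number $\eta(\sigma_m(2^X),\sigma_n(2^X))$ is computed there when $|X|\le\aleph_1$ and when $|X|\ge\aleph_{n-1}$. The next result deals with all infinite cardinals.

\begin{thm}\label{sigma}
Let $1\le m<n<\omega$, $|X|=\aleph_\alpha$ and $k=\min(\alpha,m)$. Then
$$\eta(\sigma_m(2^X),\sigma_n(2^X))\le\sum_{j=0}^k2^j\binom{n-m+j-1}{j}.$$
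Equality holds if $k\le3$, and under GCH it always holds. For $\alpha=m=4$ and a suitable $n$, equality is independent of ZFC.
\end{thm}

The three theorems are proved, independently of each other, in Sections \ref{secdual}, \ref{sechilbert} and \ref{secsigma}.

\section{Preliminaries}

We identify $C(K)^*$ with the space $M(K)$ of Radon measures on $K$. Extension operators $T:C(L)\to C(K)$ correspond, through $\varphi(x)=T^*\delta_x$, to weak$^*$ continuous maps $\varphi:K\to M(L)$ with $\varphi(y)=\delta_y$ for $y\in L$, and $\|T\|=\sup_x\|\varphi(x)\|$. If $q:K\to K'$ is continuous and $q\nu$ denotes the image of $\nu\in M(K)$, then
\begin{equation}\label{var}
q|\nu|-|q\nu|\ \text{ is a positive measure of mass }\ \|\nu\|-\|q\nu\|.
\end{equation}
The symbols $[X]^r$, $[X]^{\le r}$, $[X]^{<\omega}$ have their usual meaning, and a natural number $N$ is identified with $\{0,\dots,N-1\}$. We shall use four known results.

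\begin{lem}[Rosenthal \cite{Ro}]\label{ros}
Let $(f_\alpha)$ be a uniformly bounded family of real functions on a set, and let $a<b$. Suppose that for all disjoint finite sets $P,Q$ of indices there is a point at which $f_\alpha<a$ for $\alpha\in P$ and $f_\alpha>b$ for $\alpha\in Q$. Then $(f_\alpha)$ is equivalent, in the supremum norm, to the unit vector basis of an $\ell_1$-space.
\end{lem}

\begin{thm}[Morley \cite{Mo}, see also \cite{Ke}]\label{morley}
Let $\mathfrak H$ be a structure of cardinality at least $\beth_{\omega_1}$ in a countable language with built-in Skolem functions, and suppose that $\mathfrak H$ omits a type. Then some elementarily equivalent structure omits this type and is the Skolem hull of a sequence $(a_i)_{i\in\Q}$ of distinct order indiscernibles.
\end{thm}

If $\operatorname{Aut}(\Q,<)$ acts on a set, we say that $s\subset\Q$ \emph{supports} an element if every automorphism fixing $s$ pointwise fixes that element.

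\begin{lem}[Mostowski, see {\cite[\S4.5]{Je}}]\label{most}
An element with a finite support has a least finite support.
\end{lem}

A \emph{set mapping} is a map $S:[X]^k\to[X]^{<\omega}$ with $S(B)\cap B=\emptyset$ for all $B$. A set $Y\subset X$ is \emph{free} if $S(B)\cap Y=\emptyset$ for all $B\in[Y]^k$.

\begin{thm}\label{free}
Let $k\ge1$ and $|X|\ge\aleph_k$. If $k\le3$, or if GCH holds, then every set mapping on $[X]^k$ has arbitrarily large finite free sets \textup{(Erd\H os, Hajnal and M\'at\'e, see \cite[\S\S44--46]{EHMR})}. On the other hand, for some $n$ it is consistent that a set mapping on $[\omega_4]^4$ has no free set of size $n$ \textup{(Komj\'ath and Shelah \cite{KS})}.
\end{thm}

We also need a finite combinatorial lemma. Its proof follows the usual random construction of expanders.

\begin{lem}\label{design}
For all $\delta,\beta\in(0,1)$ there is $r$ such that the following holds for all sufficiently large $N$. Let $m_s\ge0$, for $\emptyset\ne s\subset N$, satisfy $\sum_sm_s\le1$, and let $\mathcal G$ contain at least $9/10$ of the members of $[N]^r$. Then there are $N'$, a nondecreasing map $\pi:N'\to N$, and sets $e_1,\dots,e_\ell\in[N']^r$, $\ell\ge1$, such that:
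\begin{enumerate}
\item[(a)] $\pi$ maps each $e_j$ bijectively onto a member of $\mathcal G$;
\item[(b)] $\sum_{s\in\mathcal S}m_{\pi(s)}\le\delta+\sum_sm_s$, where $\mathcal S$ is the family of nonempty sets contained in some $e_j$;
\item[(c)] a set with at most $N+1$ elements contains $e_j$ for fewer than $\beta\ell$ indices $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $r$ with $(1+\delta/10)^{-r\beta/2}\le1/8$. Put $d=\lfloor\delta N/8\rfloor$ and $N'=N+d$. For large $N$ we have $N'\ge(1+\delta/10)(N+1)$. Choose $Z\in[N]^d$ uniformly at random, and let $\pi$ be the nondecreasing surjection whose fibers have two points over $Z$ and one point elsewhere. Independently, choose $N'$ independent uniform members of $[N']^r$. Let $e_1,\dots,e_\ell$ list those that satisfy (a).

For each chosen set, $\pi$ fails to be injective on it with probability at most $r^2/N$. Conditionally on injectivity, its image is uniform in $[N]^r$, by symmetry. So it violates (a) with probability at most $1/10+r^2/N\le1/8$, and $\ell\ge N'/2$ with probability at least $3/4$.

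The left side of (b) is at most $\Delta+\sum_sm_s$, where
$$\Delta=\sum_{i\in Z}m_{\{i\}}+\sum_{j\le\ell}\ \sum_{s\subset\pi(e_j),\,|s|\ge2}m_s.$$
The expectation of $\Delta$ is at most $\delta/8+N'(r/N)^2\le\delta/4$. Hence (b) holds with probability at least $3/4$.

Finally, the probability that some set with at most $N+1$ elements contains at least $\beta N'/2$ of the chosen sets is at most $2^{N'}2^{N'}(1+\delta/10)^{-r\beta N'/2}\le2^{-N'}$. Thus all requirements hold together with positive probability.
\end{proof}

\section{Balls of dual Banach spaces}\label{secdual}

In this section we prove Theorem~\ref{main}. Write $B=B_{E^*}$. After rescaling, we have an extension operator $T:C(B)\to C(\mu B)$ with $\mu>1$.

By a \emph{box} we mean a set $O=\{w\in E^*:a_i<w(e_i)<b_i,\ i\le n\}$ that meets $B$, where $e_i\in E$ and $a_i,b_i\in\Q$. It is a box \emph{over} $D$ if the $e_i$ can be taken in $D$. For a countable $\Q$-linear subspace $D\subset E$, let $B_D$ be the dual ball of $\overline D$, and let $q_D:B\to B_D$ be the restriction map, which is onto. A family of such subspaces is a \emph{club} if it is cofinal and closed under unions of increasing sequences.

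The connection between regular extension operators and open maps onto metrizable quotients goes back to Haydon \cite{Ha}; see also \cite{DH}, and \cite{AKa} for the fibers of such maps in the case of balls. We show that, on a ball, an operator of arbitrary norm still forces openness somewhere.

\begin{prp}\label{open}
There are a box $O_0$ and a club $\mathcal D$ such that, for every $D\in\mathcal D$, $O_0$ is a box over $D$ and $q_D$ is open at every point of $O_0\cap B$.
\end{prp}

\begin{proof}
Below, $k$ ranges over the positive integers with $1+1/k\le\mu$. For a box $O$ put
$$s(O,k)=\sup\{Tf(w):\ w\in O\cap(1+\tfrac1k)B,\ f\in C(B),\ |f|\le\chi_O\}.$$
These numbers lie in $[0,\|T\|]$. Let $s_0$ be their infimum, and fix $O_0$, $k_0$ with
\begin{equation}\label{min}
s(O_0,k_0)<s_0+1/4.
\end{equation}
For all $O$ and $k$ choose $w_{O,k}$ and $f_{O,k}$ as in the definition of $s(O,k)$, with $Tf_{O,k}(w_{O,k})>s_0-1/4$. Let $\mathcal D$ consist of those $D$ such that $O_0$ is over $D$ and, for every box $O$ over $D$ and every $k$, the value $Tf_{O,k}(w)$ depends only on $w|_D$. A continuous function on $\mu B$ depends on countably many coordinates, so $\mathcal D$ is a club.

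Let $D\in\mathcal D$, and suppose that $q=q_D$ is not open at $z\in O_0\cap B$. Then $z$ has a closed neighborhood $W$ in $B$ such that $x=q(z)$ is in the closure of $B_D\setminus q(W)$. Let $\mathcal U$ be a maximal filter of open subsets of $B_D$ containing this set and all open neighborhoods of $x$. By maximality, a closed set either contains a member of $\mathcal U$ or has its complement in $\mathcal U$.

Let $P$ be the set of those $z'\in B$ such that $q(W')$ contains a member of $\mathcal U$ for every closed neighborhood $W'$ of $z'$. If $P$ were empty, compactness would give a finite cover of $B_D$ by sets with complements in $\mathcal U$, which is impossible. Also $P\subset q^{-1}(x)$ and $z\notin P$. Dividing a segment from a point of $P$ to $z$ into short pieces, we find
$$z_1\in P,\qquad z_2\in q^{-1}(x)\setminus P,\qquad\|z_2-z_1\|<1/(2k_0).$$

Since $O_0$ is over $D$, we have $z_2\in O_0$. Take a closed neighborhood $W_2\subset O_0$ of $z_2$ in $B$ with $B_D\setminus q(W_2)\in\mathcal U$, and $g\in C(B)$ with $0\le g\le\chi_{W_2}$ and $g(z_2)=1$. As $Tg(z_2)=1$, there are a closed neighborhood $W_1$ of $z_1$ in $B$ and $k_1\ge2k_0$ such that
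\begin{equation}\label{half}
Tg(tz'+z_2-z_1)>1/2\quad\text{for }z'\in W_1,\ 1\le t\le1+1/k_1.
\end{equation}
The set $q(W_1)\setminus q(W_2)$ contains a member of $\mathcal U$, and this member meets every neighborhood of $x$. Hence there is a box $O'\subset O_0$ over $D$ with
$$q(O'\cap B)\subset q(W_1)\setminus q(W_2).$$
Shortening its intervals, we get a box $O\subset O'$ over $D$ and $k\ge k_1$ such that $t^{-1}O\subset O'$, where $t=1+1/k$.

Now $t^{-1}w_{O,k}\in O'\cap B$, so this functional agrees on $D$ with some $z'\in W_1$. Put $w=tz'+z_2-z_1$. Then $\|w\|\le1+1/k_0$, and $w$ agrees with $w_{O,k}$ on $D$. Therefore $w\in O_0$ and $Tf_{O,k}(w)>s_0-1/4$. The sets $O\cap B$ and $W_2$ are disjoint subsets of $O_0$, so $|f_{O,k}+g|\le\chi_{O_0}$. By \eqref{half}, $T(f_{O,k}+g)(w)>s_0+1/4$, contrary to \eqref{min}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A\subset E$ be bounded and nonseparable. Build a continuous increasing chain $(D_\alpha)_{\alpha<\omega_1}$ in $\mathcal D$ and vectors $e_\alpha\in(A\cap D_{\alpha+1})\setminus\overline{D_\alpha}$. Fix $z\in O_0$ with $\|z\|<1$. By the Hahn--Banach theorem there are $z_\alpha\in B$, agreeing with $z$ on $D_\alpha$, and rationals $a_\alpha,b_\alpha$ such that
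$$z(e_\alpha)<a_\alpha<b_\alpha<z_\alpha(e_\alpha).$$
Both $z$ and $z_\alpha$ lie in $O_0$, so $q_{D_\alpha}$ is open at both. Hence there is a box $G_\alpha\ni z$ over $D_\alpha$ with the following property: each point of $G_\alpha\cap B$ agrees on $D_\alpha$ with a point of $B$ where $e_\alpha<a_\alpha$, and with a point of $B$ where $e_\alpha>b_\alpha$.

For limit $\alpha$, the box $G_\alpha$ is over some $D_\beta$ with $\beta<\alpha$, and there are only countably many boxes over $D_\beta$. By the pressing down lemma, $(G_\alpha,a_\alpha,b_\alpha)$ has a constant value $(G,a,b)$ on an uncountable set $S$.

Given $\alpha_1<\dots<\alpha_n$ in $S$, start from $z$ and use the above property successively for $\alpha_1,\dots,\alpha_n$. Each step keeps the point in $G\cap B$ and preserves its values at the earlier vectors $e_{\alpha_i}$. Thus every pattern of inequalities $e_{\alpha_i}<a$ or $e_{\alpha_i}>b$ is realized in $B$, and Lemma~\ref{ros} applies to $(e_\alpha)_{\alpha\in S}$.
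\end{proof}

\begin{rem}
The converse of Theorem~\ref{main} fails, because the existence of an extension operator depends on the norm. Let $E=\ell_1(\omega_1)\oplus_\infty\ell_1(\omega_1)$, so that $B=\{(a,b):\|a\|_\infty+\|b\|_\infty\le1\}$. Suppose that $O_0$ and $\mathcal D$ are as in Proposition~\ref{open}. Take $D\in\mathcal D$ with $\overline D=\ell_1(S)\oplus_\infty\ell_1(S)$ for an infinite set $S$, and $(a,b)\in O_0$ supported in $S$, of norm less than $1$. Obtain $z$ by giving $b$ the value $1-\|a\|_\infty$ at one coordinate outside $S$. Replacing one coordinate of $a$ in $S$ by $1-\|b\|_\infty$ gives points of $B_D$ arbitrarily close to $q_D(z)$. All their preimages have second component of norm at most $\|b\|_\infty<1-\|a\|_\infty$, so $q_D$ is not open at $z$.
\end{rem}

\section{Balls of the Hilbert space and zerodimensional spaces}\label{sechilbert}

We turn to Theorem~\ref{milutin}. Squaring the coordinates and keeping their signs identifies the ball of $\ell_2(\Gamma)$ with $B(\Gamma)=\{x\in\mathbb R^\Gamma:\|x\|\le1\}$ in the product topology. Here, and in all of this section, $\|x\|$ is the $\ell_1$-norm. Suppose that $|\Gamma|\ge\beth_{\omega_1}$, that $L$ is zerodimensional, and that $T_0:C(B(\Gamma))\to C(L)$ is an isomorphism with $\|T_0\|,\|T_0^{-1}\|\le\Lambda$.

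The idea is the following. If $V\subset L$ is clopen, a point of the ball at which $T_0^{-1}\chi_V$ is large keeps this property when it is slightly shrunk. We take a point of $V$ lying in the greatest possible number of sets of a certain family, and we use the norm saved by shrinking to produce a point of $V$ lying in more of them. First we make the situation homogeneous. This is the only place where the size of $\Gamma$ is used.

\begin{lem}\label{system}
There are a countable set $\Gamma_\Q$ and a countable Boolean algebra $\mathcal A_\Q$, each element of which is assigned a finite support in $\Q$, with the following properties. For $I\subset\Q$, let $\Gamma_I$ and $\mathcal A_I$ consist of the elements whose support is contained in $I$.
\begin{enumerate}
\item Each $\mathcal A_I$ is a subalgebra. Let $L_I$ be its Stone space and $K_I=B(\Gamma_I)$. There is an isomorphism $T:C(K_\Q)\to C(L_\Q)$ with $\|T\|,\|T^{-1}\|\le\Lambda$ that maps each subspace $C(K_I)$ onto $C(L_I)$.
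\item Each order isomorphism $h:I\to J$ induces a bijection $\Gamma_I\to\Gamma_J$ and an isomorphism $\mathcal A_I\to\mathcal A_J$. These commute with $T$, and respect compositions and restrictions of the maps $h$.
\item There are distinct $\gamma_i\in\Gamma_{\{i\}}$, $i\in\Q$, such that $h$ carries $\gamma_i$ to $\gamma_{h(i)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a large regular $\theta$, take an elementary submodel of $(H(\theta),\in)$ of size $|\Gamma|$ that includes $\Gamma\cup\{\Gamma,L,T_0\}$. Add constants for $\Gamma,L,T_0$, an injection $j$ of the universe into $\Gamma$, and Skolem functions. This structure omits the type of a nonstandard natural number. Let $\mathfrak M$ and $(a_i)$ be given by Theorem~\ref{morley}. Let $\Gamma_\Q$ and $\mathcal A_\Q$ be the interpretations in $\mathfrak M$ of $\Gamma$ and of the algebra of clopen subsets of $L$, and put $\gamma_i=j(a_i)$.

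The group $\operatorname{Aut}(\Q,<)$ acts on $\mathfrak M$ by automorphisms. By Lemma~\ref{most}, each element has a least finite support. The set $\mathfrak M_I$ of elements whose least support lies in $I$ is closed under the Skolem functions, so it is an elementary substructure. Given $h:I\to J$ and an element of $\mathfrak M_I$ with least support $s$, apply to it any automorphism of $\Q$ extending $h|_s$. This defines an isomorphism $\mathfrak M_I\to\mathfrak M_J$, in a way that respects compositions and restrictions.

All natural numbers of $\mathfrak M_I$ are standard. Hence its rational polynomials in the coordinates, and its rational step functions on $L$, are exactly the true ones over $\Gamma_I$ and $\mathcal A_I$, and it computes their supremum norms correctly. For such a polynomial $P$, take step functions $s_n$ with $\mathfrak M_I\models\|T_0P-s_n\|<1/n$. They form a Cauchy sequence in $C(L_I)$, whose limit $TP$ does not depend on the choices. By elementarity, $T$ is $\Q$-linear, $\Lambda^{-1}\|P\|\le\|TP\|\le\Lambda\|P\|$, and the functions $TP$ are dense in $C(L_I)$. So $T$ extends to the required isomorphism. Its definition is invariant under the maps $\mathfrak M_I\to\mathfrak M_J$.
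\end{proof}

For $I\subset J$, we denote the projections $K_J\to K_I$ and $L_J\to L_I$ by $x\mapsto x|_I$ and $y\mapsto y|_I$. Subsets of $L_I$ are identified with their preimages in $L_J$. Vectors are extended by zero when they are added. For $y\in L_I$ and $x\in K_I$ put
$$\mu_y=T^*\delta_y\in M(K_I),\qquad\nu_x=(T^{-1})^*\delta_x\in M(L_I).$$
These measures have norm at most $\Lambda$. For points of $L_J$ and $K_J$, the measures $\mu_y$ and $\nu_x$ project onto $\mu_{y|_I}$ and $\nu_{x|_I}$. By \eqref{var}, the variation of a set can only increase when the index set is enlarged. We use this constantly.

Fix a copy in $\Q$ of $\{1,2,\dots\}\times\omega$ with the lexicographic order, and call $\{n\}\times\omega$ the $n$-th \emph{row}. A \emph{block} is a subset of this copy that is finite in each row. Its \emph{shape} is the sequence of sizes of its rows, and it is \emph{large} if this sequence is unbounded. Lemma~\ref{system}(2) lets us copy points and sets between blocks of the same shape. The notation $I_1+\dots+I_k$ stands for a union of blocks such that, in each row, the points of $I_a$ precede those of $I_b$ whenever $a<b$. A \emph{continuation} of a point of $K_I$ or $L_I$ is a point of some $K_{I+J}$ or $L_{I+J}$ that projects onto it; $J$ may be empty.

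For $i$ in the $n$-th row let $f_i(x)=\min(1,4^n|x(\gamma_i)|)$. Choose clopen sets $\tau_i\subset L_{\{i\}}$, copies of each other within each row, such that
$$\{|Tf_i|\ge1/(2\Lambda)\}\subset\tau_i\subset\{|Tf_i|>1/(4\Lambda)\}.$$
For a block $B$ put $\tau(B)=\bigcap_{i\in B}\tau_i$. If $I$ is a block, we call $y\in L_I$ \emph{good} if, for some large $B$, it has a continuation in $L_{I+B}$ that belongs to $\tau(B)$.

\begin{lem}\label{good}
No point belongs to $\tau_i$ for more than $4^{n+1}\Lambda^2$ indices $i$ of the $n$-th row. Good points exist.
\end{lem}

\begin{proof}
The first statement holds because $\|\sum\pm f_i\|\le4^n$ for every finite sum over the $n$-th row.

Let $I$ have $2^n$ points in the $n$-th row, and let $x\in K_I$ take the value $4^{-n}$ at the corresponding $\gamma_i$ and vanish elsewhere. For $y\in L_I$, let $\alpha_n(y)$ be the proportion of those $i$ in the $n$-th row of $I$ for which $y\in\tau_i$. Averaging $1=f_i(x)=\int Tf_i\,d\nu_x$ over this row gives $1\le\frac12+\Lambda\int\alpha_n\,d|\nu_x|$. By dominated convergence there is $y$ with $\alpha_n(y)\not\to0$. Then $\{i\in I:y\in\tau_i\}$ is large, so $y|_\emptyset$ is good.
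\end{proof}

For $I\subset J$, we say that $x\in K_J$ is \emph{$t$-small over $I$} if
$$\|x\|-\|x|_I\|\le t(1-\|x|_I\|).$$
The next lemma finds a good point beyond which cancellation in the signed measures is negligible.

\begin{lem}\label{root}
For every $\eps>0$ there are a good point $y_0\in L_R$, a clopen neighborhood $U_0\subset L_R$ of $y_0$, and $\rho\in(0,1/3)$ such that every good continuation $y\in L_I$ of $y_0$ satisfies:
\begin{enumerate}
\item[(a)] $\|\mu_y\|\le\|\mu_{y_0}\|+\eps$ and $\int(\|\nu_x\|-\|\nu_{x|_R}\|)\,d|\mu_y|(x)\le\eps$;
\item[(b)] $\int\theta_y\,d|\mu_y|\le(1+\Lambda)\eps+2\Lambda\,b(y)$.
\end{enumerate}
Here $b(y)=|\mu_y|\{x:x\text{ is not $\rho$-small over }R\}$, and $\theta_y(x)$ is the supremum of $|\nu_{x'}|(U_0\setminus\{y\})$ over all continuations $x'$ of $x$ that are $2\rho$-small over $R$, with $\sup\emptyset=0$.
\end{lem}

\begin{proof}
The function $\Phi(y)=\int(1+\|\nu_x\|)\,d|\mu_y|(x)$ is bounded. If $y$ is a continuation of $y'\in L_J$, then \eqref{var} gives
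$$\Phi(y)-\Phi(y')\ge(\|\mu_y\|-\|\mu_{y'}\|)+\int(\|\nu_x\|-\|\nu_{x|_J}\|)\,d|\mu_y|(x),$$
and both terms on the right are nonnegative. Choose a good $y_*$ at which $\Phi$ is within $\eps$ of its supremum over good points. Then (a) holds for any good continuation $y_0$ of $y_*$.

For $x\in K_I$ and open $U\subset L_I$, let $w(x,U,t)$ be the supremum of $|\nu_{x'}|(U)$ over the continuations $x'$ of $x$ that are $t$-small over $I$. Clopen sets have finite supports, so continuations by finite blocks give the same supremum. Moreover $|\nu_{x'}|(U)$ is lower semicontinuous in $x'$. Hence the sets $\{x:w(x,U,t)>a\}$ are analytic, and $w$ is universally measurable in $x$. The same applies to the other suprema in this proof.

Let $\Xi$ be the infimum of $\int w(x,U,t)\,d|\mu_y|(x)$ over all good continuations $y$ of $y_*$, clopen $U\ni y$, and $t>0$. Choose a good continuation $y_0\in L_R$ of $y_*$, a clopen $U_0\ni y_0$ and $\rho\in(0,1/3)$ with
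$$\int w(x,U_0,3\rho)\,d|\mu_{y_0}|(x)<\Xi+\eps.$$

Let $y\in L_I$ be a good continuation of $y_0$, and let $U\subset L_I$ be clopen with $y\in U\subset U_0$. Define $\theta^U$ like $\theta_y$, with $U_0\setminus U$ in place of $U_0\setminus\{y\}$. We claim that, if $x\in K_I$ is $\rho$-small over $R$, then
\begin{equation}\label{amalgam}
\theta^U(x)+w(x,U,\rho)\le w(x|_R,U_0,3\rho).
\end{equation}
Indeed, let $x'\in K_{I+I'}$ and $x''\in K_{I+I''}$ be continuations that occur in the two suprema on the left. Moving $I''$, we may assume that $I+I'+I''$ is defined. Since $\Gamma_{I+I'}\cap\Gamma_{I+I''}=\Gamma_I$, the vector $\bar x=x'+x''-x$ projects onto both $x'$ and $x''$. It satisfies $\|\bar x\|-\|x|_R\|\le3\rho(1-\|x|_R\|)$, so it lies in $K_{I+I'+I''}$ and is $3\rho$-small over $R$. Finally $|\nu_{\bar x}|(U_0)\ge|\nu_{x'}|(U_0\setminus U)+|\nu_{x''}|(U)$, which proves \eqref{amalgam}.

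For the remaining $x$, the left side of \eqref{amalgam} is at most $2\Lambda$. Integrating, and using (a) and \eqref{var}, we obtain
$$\int\theta^U\,d|\mu_y|+\Xi\le(\Xi+\eps)+\Lambda\eps+2\Lambda\,b(y).$$
As $U$ decreases to $\{y\}$ along a sequence, $\theta^U$ increases to $\theta_y$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{milutin}]
Put $c=1/(8\Lambda)$. Apply Lemma~\ref{root} with $\eps$ sufficiently small in terms of $\Lambda$. The constants implicit in $O(\cdot)$ below depend only on $\Lambda$. For a good continuation $y\in L_I$ of $y_0$, call $x\in K_I$ \emph{reliable for $y$} if it is $\rho$-small over $R$ and $\theta_y(x)\le c$. By Lemma~\ref{root}(b),
\begin{equation}\label{reliable}
|\mu_y|\{x:x\text{ is not reliable for }y\}=O(\eps+b(y)).
\end{equation}

\emph{Step 1: the clopen set $V$.} Take a continuation $\bar y\in L_{R+B}$ of $y_0$ in $\tau(B)$, with $B$ large. Fix $n$ such that the $n$-th row of $B$ has more than $\Lambda/(\rho\eps)$ points. The sets $\Gamma_{R+\{p\}}\setminus\Gamma_R$, for $p$ in this row of $B$, are disjoint. So for each $x\in K_{R+B}$ there are at most $1/\rho$ such $p$ for which $x|_{R+\{p\}}$ is not $\rho$-small over $R$. Integrating against $|\mu_{\bar y}|$, we find $p$ such that $y_p=\bar y|_{R+\{p\}}$ has $b(y_p)\le\eps$. The later rows of $B$ show that $y_p$ is good. Put
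$$V=U_0\cap\tau_p,\qquad g=T^{-1}\chi_V\in C(K_{R+\{p\}}).$$

Let $G$ be the analytic set of those $x_0\in K_R$ having a continuation $x\in K_{R+\{p\}}$, $\rho$-small over $R$, with $|\nu_x|(V)\ge|\nu_{x_0}|(U_0)-c$. Since $y_p\in V$, every $x$ that is reliable for $y_p$ witnesses that $x|_R\in G$. By \eqref{reliable},
\begin{equation}\label{G}
|\mu_{y_0}|(K_R\setminus G)=O(\eps).
\end{equation}

Next, $g(x_0)=0$ for every $x_0\in K_R$, extended by zero. To see this, let $p_1,\dots,p_k$ be points of the $n$-th row that follow $R$. The function $T^{-1}\sum_{l\le k}\chi_{U_0\cap\tau_{p_l}}$ takes the value $kg(x_0)$ at $x_0$, and by Lemma~\ref{good} its norm is bounded independently of $k$.

By uniform continuity, fix $\delta\in(0,1)$ such that
\begin{equation}\label{delta}
|g(x)-g(x')|\le c\quad\text{whenever }\|x-x'\|\le\delta.
\end{equation}

\emph{Step 2: a maximal point.} Take $r$ from Lemma~\ref{design} for $\delta$ and $\beta=c/\Lambda$, and take $N_0\ge r/(\rho\eps)$ such that the lemma applies to all $N\ge N_0$. Consider the shape whose first $n$ rows are empty, and whose later rows have the sizes of those of $B$ divided by $N_0+1$ and rounded down. It is large. Let $N$ be the greatest number such that $y_0$ has a continuation
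$$\tilde y\in V\cap\tau(B_0)\cap\dots\cap\tau(B_N)\subset L_{R+\{p\}+B_0+\dots+B_N}$$
with blocks $B_l$ of this shape. Lemma~\ref{good} shows that $N$ is finite, and $\bar y$ shows that $N\ge N_0$.

Put $I=R+\{p\}+B_0+\dots+B_{N-1}$ and $y=\tilde y|_I$. For $s\subset N$ write $B(s)=\bigcup_{l\in s}B_l$ and $y_s=y|_{R+B(s)}$. The unused block $B_N$ shows that $y$ and all $y_s$ are good continuations of $y_0$.

\emph{Step 3: a point of the ball.} We claim that there is $x\in K_I$ such that, with $x_0=x|_R$:
\begin{enumerate}
\item[(i)] $|g(x)|>4c$;
\item[(ii)] $x_0\in G$ and $\|\nu_x\|\le\|\nu_{x_0}\|+c$;
\item[(iii)] $x|_{R+B(e)}$ is reliable for $y_e$ for at least $9/10$ of the sets $e\in[N]^r$.
\end{enumerate}
Since $\int g\,d\mu_y=\chi_V(y)=1$ and $|g|\le\Lambda$, condition (i) holds on a set of $|\mu_y|$-measure at least $1/(2\Lambda)$. By Lemma~\ref{root}(a), \eqref{var} and \eqref{G}, condition (ii) fails on a set of measure $O(\eps)$.

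For (iii), given $x\in K_I$ and $\emptyset\ne s\subset N$, let $x_s$ be the part of $x$ on the coordinates whose support is contained in $R+B(s)$ and meets every $B_l$, $l\in s$. The vectors $x_s$ live on disjoint sets of coordinates, and
$$x|_{R+B(e)}=x|_R+\sum_{\emptyset\ne s\subset e}x_s,\qquad\sum_s\|x_s\|\le1-\|x|_R\|.$$
A given $s$ lies in a proportion at most $r/N$ of the sets $e\in[N]^r$. Hence $x|_{R+B(e)}$ fails to be $\rho$-small over $R$ for a proportion at most $r/(N\rho)\le\eps$ of them. It follows that the mean of $b(y_e)$ is at most $\Lambda\eps$. By Lemma~\ref{root}(a) and \eqref{var}, the projection of $|\mu_y|$ exceeds $|\mu_{y_e}|$ by a measure of mass at most $\eps$. So \eqref{reliable} shows that the mean over $e$ of
$$|\mu_y|\{x:x|_{R+B(e)}\text{ is not reliable for }y_e\}$$
is $O(\eps)$. By Markov's inequality, (iii) fails on a set of measure $O(\eps)$. The claim follows for small $\eps$, and we fix such an $x$.

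\emph{Step 4: saving some norm.} Write $x|_{R+\{p\}}=x_0+v$. We find a vector $u$ on the coordinates $\Gamma_{R+\{p\}}\setminus\Gamma_R$ such that
\begin{equation}\label{u}
\|u\|\le\|v\|-\delta,\qquad\|u\|\le\rho(1-\|x_0\|),\qquad|\nu_{x_0+u}|(V)>2c.
\end{equation}
By (i), \eqref{delta} and $g(x_0)=0$, we have $\|v\|>\delta$. If $\|v\|-\delta\le\rho(1-\|x_0\|)$, take $u=(1-\delta/\|v\|)v$. Then $|\nu_{x_0+u}(V)|=|g(x_0+u)|>3c$.

Otherwise, let $x_0+u$ witness that $x_0\in G$. The two norm estimates are then clear. By (ii), \eqref{var} and (i),
$$|\nu_{x_0+u}|(V)\ge|\nu_{x_0}|(U_0)-c\ge|\nu_x|(U_0)-2c\ge|g(x)|-2c>2c.$$

\emph{Step 5: spending it.} Apply Lemma~\ref{design} to $m_s=\|x_s\|$ and the family of sets $e$ in (iii). We get $\pi:N'\to N$, sets $e_1,\dots,e_\ell$ and the family $\mathcal S$. Form a block $I'=R+\{p\}+B'_0+\dots+B'_{N'-1}$, with each $B'_l$ of the shape chosen in Step 2. For $s\in\mathcal S$, let $x'_s$ be the copy of $x_{\pi(s)}$ under the order isomorphism $R+B(\pi(s))\to R+B'(s)$. Put
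$$x'=x_0+u+\sum_{s\in\mathcal S}x'_s.$$
By \eqref{u} and Lemma~\ref{design}(b), $\|x'\|\le\|x_0\|+\|v\|+\sum_s\|x_s\|\le1$. So $x'\in K_{I'}$.

Fix $j\le\ell$, and let $y_j'\in L_{R+B'(e_j)}$ be the copy of $y_{\pi(e_j)}$. The projection of $x'$ to $R+B'(e_j)$ is the copy of $x|_{R+B(\pi(e_j))}$, so it is reliable for $y'_j$. The projection $x^j$ of $x'$ to $R+\{p\}+B'(e_j)$ is obtained from it by adding $u$. This is a continuation, since $B'(e_j)$ misses the $n$-th row, and it is $2\rho$-small over $R$. Therefore $|\nu_{x^j}|(U_0\setminus\{y'_j\})\le c$, while $|\nu_{x^j}|(V)>2c$ by \eqref{u}. As $V\subset U_0$, we conclude that
$$|\nu_{x'}|(Y_j)>c,\quad\text{where }Y_j=\{y'\in L_{I'}:y'\in V,\ y'|_{R+B'(e_j)}=y'_j\}.$$

Since $\|\nu_{x'}\|\le\Lambda$, some $y'$ belongs to $Y_j$ for at least $\beta\ell$ indices $j$. By Lemma~\ref{design}(c), the corresponding sets $e_j$ cover at least $N+2$ points. Thus $y'$ is a continuation of $y_0$ that lies in $V$ and in at least $N+2$ of the sets $\tau(B'_l)$. This contradicts the maximality of $N$.
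\end{proof}

Avil\'es \cite{Av} has shown that $B(\Gamma)$ is homeomorphic to its positive part, so Theorem~\ref{milutin} holds for that space too.

\section{Extension operators on spaces $C(\sigma_m(2^{\aleph_k}))$}\label{secsigma}

Theorem~\ref{sigma} follows from Theorem~\ref{free} and the three lemmas below. The first two develop the arguments of \cite[Sections 3 and 4]{AM}. The free set problems suggested by those arguments were studied by Avil\'es and Pi\~na \cite{AP}. For $d\ge1$ put $N_k(d)=\sum_{j=0}^k2^j\binom{d+j-1}{j}$. Then $N_0(d)=1$ and
\begin{equation}\label{rec}
N_k(d)=1+2\sum_{i=1}^dN_{k-1}(i).
\end{equation}
Let $O_B=\{C\in\sigma_m(2^X):B\subset C\}$. The characteristic functions of these sets span a dense subspace of $C(\sigma_m(2^X))$. So a bounded map $\varphi$ into $M(\sigma_m(2^X))$ is weak$^*$ continuous as soon as each $\varphi(\cdot)(O_B)$ is continuous.

\begin{lem}
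If $|X|\le\aleph_k$ or $m\le k$, then $\eta(\sigma_m(2^X),\sigma_n(2^X))\le N_k(n-m)$.
\end{lem}

\begin{proof}
By induction on $k$ we construct $\varphi:[X]^{<\omega}\to M(\sigma_m(2^X))$ such that $\varphi(A)=\delta_A$ for $|A|\le m$, $\|\varphi(A)\|\le N_k(|A|-m)$ for $|A|>m$, and each $\varphi(A)(O_B)$ depends on finitely many coordinates of $A$. If $m=0$, take $\varphi(A)=\delta_\emptyset$. If $X\subset\omega$, take the Dirac measure at the set of the first $\min(m,|A|)$ elements of $A$. This covers $k=0$.

In the remaining cases identify $X$ with a cardinal. For $\alpha\in X$, let $\psi_\alpha$ be given by the inductive hypothesis for the set $\alpha$ and the numbers $k-1$, $m-1$. Write $\psi^+_\alpha(A)$ for the image of $\psi_\alpha(A)$ under $C\mapsto C\cup\{\alpha\}$, and define
$$\varphi(A)=\delta_\emptyset+\sum_{\alpha\in A}\big(\psi_\alpha^+(A\cap\alpha)-\psi_\alpha(A\cap\alpha)\big).$$
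The terms for the first $m$ elements of $A$ telescope, together with $\delta_\emptyset$, to one Dirac measure. This gives the first property, and the second follows from \eqref{rec}. Finally $\varphi(A)(O_\emptyset)=1$, and if $\beta=\max B$, then only the term $\alpha=\beta$ contributes to $\varphi(A)(O_B)$. Thus $\varphi(A)(O_B)=\chi_A(\beta)\,\psi_\beta(A\cap\beta)(O_{B\setminus\{\beta\}})$.
\end{proof}

\begin{lem}
Let $X$ be infinite, $1\le k\le m$ and $d=n-m$. If every set mapping on $[X]^k$ has a free set of size $d+k$, then $\eta(\sigma_m(2^X),\sigma_n(2^X))\ge N_k(d)$.
\end{lem}

\begin{proof}
Let $\varphi$ correspond to an extension operator $T$. Fix $\eps>0$ and $Q\in[X]^{m-k}$. For $B\in[X\setminus Q]^{\le k}$, continuity at $Q\cup B$ gives a finite set $S(B)$, disjoint from $Q\cup B$, such that $|\varphi(A)(O_{Q\cup B})-1|<\eps$ whenever $A\supset Q\cup B$ misses $S(B)$. Let $Y\subset X\setminus Q$ be a free set of size $d+k$ for the set mapping $B\mapsto\bigcup_{B'\subset B}S(B')\setminus B$ on $[X\setminus Q]^k$. Since $|Y|>k$, we have $S(B)\cap Y=\emptyset$ for all $B\in[Y]^{\le k}$.

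Put $a_B=\varphi(Q\cup Y)\{C:Q\subset C,\ C\cap Y=B\}$, which is zero if $|B|>k$. For $B\in[Y]^{\le k}$ we have $|\sum_{B'\supset B}a_{B'}-1|<\eps$. By M\"obius inversion, if $|B|=j$, then $a_B$ is within $2^n\eps$ of
$$\sum_{i=0}^{k-j}(-1)^i\binom{d+k-j}{i}=(-1)^{k-j}\binom{d+k-j-1}{k-j}.$$
Since $\|T\|\ge\sum_B|a_B|$ and $\eps$ is arbitrary, $\|T\|\ge\sum_{j=0}^k\binom{d+k}{j}\binom{d+k-j-1}{k-j}$. This sum is the coefficient of $t^k$ in
$$(1+t)^{d+k}(1-t)^{-d}=\sum_{j\ge0}\binom{d+j-1}{j}(2t)^j(1+t)^{k-j},$$
so it equals $N_k(d)$.
\end{proof}

\begin{lem}
If $m\ge1$ and some set mapping $S$ on $[X]^m$ has no free set of size $n$, then $\eta(\sigma_m(2^X),\sigma_n(2^X))<N_m(n-m)$.
\end{lem}

\begin{proof}
By \cite[Theorem 3.1]{AM}, there is an extension operator given, for $|A|>m$, by
$$\varphi(A)=\sum_{C\in[A]^{\le m}}(-1)^{m-|C|}\binom{|A|-|C|-1}{m-|C|}\delta_C.$$
The computation above shows that $\|\varphi(A)\|=N_m(|A|-m)$. For $B\in[X]^m$ let $\xi_B=\sum_{C\subset B}(-1)^{m-|C|}\delta_C$. Then $\xi_B(O_{B'})$ is $1$ if $B'=B$ and $0$ otherwise. Hence
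$$\varphi'(A)=\varphi(A)-2^{-n}\sum\{\xi_B:B\in[A]^m,\ S(B)\cap A\ne\emptyset\}$$
is continuous on $\sigma_n(2^X)$, and it agrees with $\varphi$ on $\sigma_m(2^X)$. The correction moves each coefficient towards zero without changing its sign. If $|A|=n$, the sum is nonempty, so $\|\varphi'(A)\|\le N_m(n-m)-2^{-n}$. If $|A|<n$, then $\|\varphi'(A)\|\le\|\varphi(A)\|\le N_m(n-m)-2$.
\end{proof}

\end{document}
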